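\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Jet}{\mathcal J}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\al}{\widetilde\alpha}
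\newcommand{\DB}{\underline\Omega}

\title{Singularities of theta divisors of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every nonhyperelliptic curve of genus at least $19$, the theta divisor has minimal exponent $2$ at all its singular points. Its singular locus is Du Bois, and has rational singularities unless the curve is trigonal or bielliptic. Kempf's theorem on rational singularities extends from $W^0_d$ to $W^1_d$ whenever the Clifford index is at least $3(g-d)+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be any smooth connected projective curve over $\CC$, of genus $g\geq4$ and with canonical class $K$. The loci $W^r_d(C)\subset\Pic^d(C)$ carry their determinantal scheme structure \cite[Chapter IV]{ACGH}. Put
\[
 J=\Pic^{g-1}(C),\qquad \Theta=W^0_{g-1}(C),\qquad Z=W^1_{g-1}(C),
\]
so that $Z$ is supported on $\Sing\Theta$. For $L\in Z$, the minimal exponent $\al_L(\Theta)$ is the negative of the largest root of $b(s)/(s+1)$, where $b(s)$ is the local Bernstein--Sato polynomial of $\Theta$ at $L$. Write $\al(\Theta)$ for its minimum over $Z$.

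The germs of $\Theta$ and $Z$ are known at two extremes. They are generic determinantal for Petri general curves, by Budur \cite{Bu}, and catalecticant for hyperelliptic curves, by Budur--Doan \cite{BD2}. The minimal exponents are $2$ and $3/2$, respectively. The following theorem covers all the curves in between, once the genus is large.

\begin{theorem}\label{thm:main}
Let $C$ be a nonhyperelliptic curve of genus $g\geq19$.
\begin{enumerate}
\item For every $L\in\Sing\Theta$ one has $\al_L(\Theta)=2$.
\item The scheme $Z$ is reduced, Gorenstein and Du Bois.
\item It has rational singularities if and only if $C$ is neither trigonal nor bielliptic.
\end{enumerate}
\end{theorem}

A hypersurface is $1$-Du Bois exactly when its minimal exponent is at least $2$, see \cite{MOPW,JKSY}. Hence:

\begin{corollary}
For every curve of genus $g\geq19$,
\[
 \al(\Theta)=
 \begin{cases}
 3/2&\text{if $C$ is hyperelliptic},\\
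 2&\text{otherwise}.
 \end{cases}
\]
In particular, $\Theta$ is $1$-Du Bois if and only if $C$ is not hyperelliptic.
\end{corollary}

Kempf \cite{Ke} proved that $W^0_d(C)$ has rational singularities for every curve. Part (iii) of Theorem \ref{thm:main} is the corresponding statement for pencils of degree $g-1$. The next theorem treats the other degrees, with no separate condition on the genus. Recall that $\Cliff(M)=\deg M-2h^0(M)+2$, and that $\Cliff(C)$ is the least value of this number on line bundles with $h^0,h^1\geq2$.

\begin{theorem}\label{thm:pencils}
Let $d\leq g-1$ and assume $\Cliff(C)\geq3(g-d)+2$. Then $W^1_d(C)$ is an integral normal variety of dimension $2d-g-2$ with rational singularities.
\end{theorem}

These local results control the birational geometry of $\Sing\Theta$.

\begin{theorem}\label{thm:global}
Assume that $g\geq19$ and that $C$ is not hyperelliptic, trigonal or bielliptic. Let $\widetilde Z\to Z$ be a resolution.
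\begin{enumerate}
\item The variety $\widetilde Z$ is of general type, with canonical model $Z$ and canonical volume $2^{g-4}g!/12$.
\item For $P\in\Pic^0(J)$ and $i\leq g-5$, pullback gives $H^i(J,P)\simeq H^i(\widetilde Z,P)$. The map $\widetilde Z\to J$ is the Albanese map.
\item If $C'$ satisfies the same assumptions and $\Sing\Theta_{C'}$ is birational to $\Sing\Theta_C$, then $C'\simeq C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Questions on the singularities of Brill--Noether loci of special curves are raised in \cite[\S4]{BD1}. For arbitrary $C$, Schnell--Yang proved $1<\al(\Theta)\leq2$, see \cite[Theorem 5.1]{SY}. Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ} recently proved a generic vanishing theorem which applies to the locus where an irreducible theta divisor is not $1$-Du Bois. Together with Debarre's description of minimal classes in Jacobians \cite{De}, it implies that for nonhyperelliptic $C$ this locus is empty or a single theta characteristic. Theorem \ref{thm:main}(i) excludes that point. The proof does not use these papers.

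For arbitrary curves, the dimension of $W^1_d(C)$ is the subject of the theorems of Martens and Mumford \cite[Chapter IV, \S5]{ACGH}. Reducedness and irreducibility of $Z$ were settled by Teixidor i Bigas \cite{Te}. For a general curve of fixed gonality, Coppens \cite{Co} describes singular points of $Z$ lying outside $W^2_{g-1}(C)$. Thus the singularities in Theorem \ref{thm:main}(iii) need not be generic determinantal.
\end{remark}

\begin{remark}
Some bound on the genus is necessary in Theorem \ref{thm:main}: parts (i) and (ii) fail for certain curves of genus $4$, $5$ and $6$, see Remark \ref{rem:small}. The bound $19$ comes from the method. Away from theta characteristics, (i) and (ii) are proved below in every genus. At theta characteristics, the range $7\leq g\leq18$ is not settled here.
\end{remark}

\begin{remark}
The proofs rest on Musta\c{t}\u{a}'s criteria in terms of jet schemes \cite{Mu1,Mu2}. Zhu \cite{Zh} applied these criteria to $\Theta$ and to the Brill--Noether loci of general curves. Here they are applied to the scheme of pencils. A jet of rational functions has an increasing chain of polar divisors $\Gamma_1\leq\Gamma_2\leq\cdots$, and its $j$-th coefficient can vary only in $H^0(2\Gamma_j)$. Bounding such a space by Clifford's theorem is the idea of Martens and Mumford, used here at every order of the jet. The main additional work is at theta characteristics, where that bound is too large by one.
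\end{remark}

\section{Preliminaries on pencils}

Throughout, $C$ is nonhyperelliptic and $2\leq d\leq g-1$. Put
\[
 c=g-d,\qquad n=2d-g+1=d+1-c .
\]
On a neighborhood $S$ of a point $L\in\Pic^d(C)$ with $h^0(L)=\ell$, the cohomology of a Poincar\'e bundle is computed by an $(\ell+c-1)\times\ell$ matrix $A$ of regular functions. The minors of size $\ell-r$ define $W^r_d(C)$. Over $S$, the scheme of pencils $G^1_d(C)$ is the locus in $S\times\Gr(2,\ell)$ where $A$ vanishes on the tautological subbundle. Its expected dimension is $n-3$.

Let $Y$ be the scheme of pairs $(D,f)$, where $D\in C^{(d)}$ and $f\in H^0(\OO_C(D))$ is nonconstant. Such a pair is a pencil with an ordered basis up to scale, so $Y$ is a $\mathrm{PGL}_2$-torsor over $G^1_d(C)$. If $\Gamma\leq D$ is the polar divisor of $f$, then \cite[Chapter IV, Proposition 4.1]{ACGH} and the base-point-free pencil trick give
\begin{equation}\label{eq:tangent}
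 \dim T_{(D,f)}Y=n+h^0(K-D-\Gamma).
\end{equation}
Write $\Jet_N(Y)$ for the scheme of $\CC[t]/(t^N)$-points of $Y$.

\begin{lemma}\label{lem:criterion}
The following statements hold over any open subset of $\Pic^d(C)$.
\begin{enumerate}
\item If $\dim\Jet_N(Y)\leq Nn$ for all $N\geq1$, then $W^1_d(C)$ is reduced and Du Bois, of pure dimension $n-3$.
\item If in addition the jets centered in $\Sing Y$ form a set of dimension $<Nn$ for all $N$, then $W^1_d(C)$ has rational singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $N=1$ shows that $Y$ is a local complete intersection of pure dimension $n$. The case $N=2$ shows that it is generically smooth, hence reduced. Embed $Y$ locally in a smooth variety $X$. By \cite{Mu2},
\[
 \operatorname{lct}(X,Y)=\dim X-\sup_N\frac{\dim\Jet_N(Y)}N=\operatorname{codim}_XY .
\]
So $Y$ is a union of log canonical centers of a log canonical pair, and such a union is Du Bois \cite[Theorem 1.4]{KK}.

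In (ii), the case $N=2$ gives $\dim\Sing Y\leq n-2$, so $Y$ is normal. Every component of $\Jet_N(Y)$ has dimension at least $Nn$. Hence the jet schemes of each component of $Y$ are irreducible. For a local complete intersection variety this is equivalent to having rational singularities \cite[Theorem 0.1]{Mu1}.

Both properties descend to $G=G^1_d(C)$. Let $\nu:G\to W=W^1_d(C)$ be the projection. For the generic matrix, the analog of $\nu$ is a rational resolution of a Cohen--Macaulay determinantal variety \cite[\S6.1]{We}. Since $G$ and $W$ have the expected codimensions, the Koszul complex and the determinantal free resolution remain resolutions after pullback by $A$. Base change therefore gives $R\nu_*\OO_G=\OO_W$. Finally, if $\OO_W\to R\nu_*\OO_G$ has a left inverse and $G$ is Du Bois, or has rational singularities, then the same holds for $W$, by \cite[Corollary 2.4]{Ko1} and \cite[Theorem 1]{Ko2}.
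\end{proof}

The genus bound enters only through the following classical facts.

\begin{lemma}\label{lem:castelnuovo}
Assume that $g\geq19$ and that $C$ is not bielliptic. Let $M$ be a line bundle with $\deg M\leq g-1$ and $h^0(M)=r+1\geq2$.
\begin{enumerate}
\item If $\deg M\geq12$, then $\Cliff(M)\geq4$.
\item If $\Cliff(M)\leq2$, then $r\leq2$. If moreover $C$ is not trigonal, then $r=1$ and $\deg M=4$.
\item If $C$ is trigonal and $\deg M=g-1$, then $\Cliff(M)\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Castelnuovo's lemma \cite[Lemme 5.1]{Be}, either $\deg M\geq3r-1$, or $|M|$ induces a double cover of a curve of genus at most $\Cliff(M)/2$. The first alternative means
\[
 r\leq\Cliff(M)+1,\qquad\text{equivalently}\qquad\deg M\leq3\Cliff(M)+2 .
\]
This proves (i). It also proves (iii), because a trigonal double cover of a curve of genus at most $2$ has genus at most $6$, by the Castelnuovo--Severi inequality.

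In (ii) we get $r\leq3$ and $\deg M\leq2r+2$. Suppose $r\geq2$. Plane sextics have genus at most $10$ and space octics have genus at most $9$, so the map given by $|M|$ is not birational. If it has degree $2$, its image is rational or elliptic, which is excluded. The only remaining possibility is a triple cover of a conic.
\end{proof}

\section{The polar divisors of a jet}\label{sec:polar}

Fix $N\geq1$ and an irreducible subvariety $\Scal\subset\Jet_N(Y)$. Let $F$ be an algebraic closure of its function field, and set $R_j=F[t]/(t^j)$ and $R=R_N$. The generic point of $\Scal$ gives a relative divisor $D$ on $C_R$ and a section
\[
 f=f_0+tf_1+\cdots\in H^0(C_R,\OO(D))\subset F(C)\otimes_FR .
\]
Let $D_0$ be the reduction of $D$ modulo $t$.

In this section and the next two, divisors and cohomology are taken on $C_F$, to which Lemma \ref{lem:castelnuovo} applies equally. In local computations $\OO$ is the local ring of a closed point of $C_F$, and $u\in\OO\otimes R$ is an equation of $D$. A subscript $0$ denotes reduction modulo $t$. An element of $F(C)\otimes R$ is \emph{regular modulo $t^j$} if its image lies in $\OO\otimes R_j$.

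For $1\leq j\leq N$ define an ideal sheaf by
\[
 I_j=\{a\in\OO\otimes R_j\mid af\text{ is regular modulo }t^j\}.
\]
Its image in $\OO$ is the ideal of an effective divisor $\Gamma_j$. Then $\Gamma_1$ is the polar divisor of $f_0$, and
\[
 \Gamma_1\leq\Gamma_2\leq\cdots\leq\Gamma_N\leq D_0 .
\]
Put
\[
 B_j=D_0-\Gamma_j,\qquad k_j=\deg\Gamma_j\geq3,\qquad b_j=d-k_j,\qquad h_j=h^0(K-2\Gamma_j).
\]

The $F$-vector space $\Der_\CC(F)$ has dimension $\dim\Scal$. A derivation $\partial$ extends to $F(C)\otimes R$, acting trivially on $\CC(C)$ and on $t$. This extension preserves each ring $\OO\otimes R$. The polar parts $\partial u/u$ define a section $\partial D\in H^0(\OO_D(D))$. The pair $(\partial D,\partial f)$ is the tangent vector to $\Jet_N(Y)$ given by $\partial$, so it determines $\partial$.

Let $\Phi_j\subset F(C)$ be the space of coefficients of $t^{j-1}$ in $\partial f$, as $\partial$ ranges over the derivations with $\partial f\equiv0\bmod t^{j-1}$. Define
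\[
 s_j=n-b_j-\dim\Phi_j .
\]

\begin{proposition}\label{prop:count}
One has $\Phi_j\subset H^0(2\Gamma_j)$ and
\begin{equation}\label{eq:count}
 \dim\Scal\leq Nn-\sum_{j=1}^Ns_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:clifford}
 s_j\geq b_j-h_j=\tfrac12\Cliff(K-2\Gamma_j)-c .
\end{equation}
\end{proposition}

\begin{proof}
Choose $a\in I_j$ such that $a_0$ is an equation of $\Gamma_j$. Then
\[
 a^2\,\partial f=a\,\partial(af)-(af)\,\partial a
\]
is regular modulo $t^j$. This proves $\Phi_j\subset H^0(2\Gamma_j)$. Riemann--Roch gives $h^0(2\Gamma_j)=n-2b_j+h_j$, and \eqref{eq:clifford} follows.

The map $\partial\mapsto\partial f$ has rank $\sum\dim\Phi_j$. If $\partial f=0$, then $f\partial u=\partial(uf)$ is regular, so $\partial u\in I_N$. The kernel of this map therefore has dimension at most the length of $I_N/\OO(-D)$.

Now $t^ia\in I_N$ if and only if $a$ reduces to an element of $I_{N-i}$. Filtering by powers of $t$ shows that $I_N$ has colength $\sum k_j$. Since $\OO(-D)$ has colength $Nd$, the kernel has dimension at most $\sum b_j$. This proves \eqref{eq:count}.
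\end{proof}

There is a direct estimate for $j=1$. Suppose that the class of $\Gamma_1$ lies in a closed subset $P\subset\Pic^{k_1}(C)$ defined over $\CC$. Then $f_0$ depends on at most $\dim P+2h^0(\Gamma_1)-1$ parameters. This number bounds $\dim\Phi_1$, so
\begin{equation}\label{eq:first}
 s_1\geq\Cliff(\Gamma_1)-c-\dim P .
\end{equation}

\section{The order of speciality}

Assume in this section that $h^0(K-2D_0)\leq1$, which is automatic when $c=1$. If $h^0(K-2D_0)=0$, put $e=0$. Otherwise let $e$ be the largest integer $\leq N$ such that the nonzero section of $K-2D_0$ lifts to a section of $K-2D$ modulo $t^e$.

\begin{lemma}\label{lem:last}
If $b_j=0$, then $s_j\geq-1$. If also $j\leq N-e$, then $s_j\geq0$.
\end{lemma}

\begin{proof}
The first assertion, and the second for $e=0$, follow from \eqref{eq:clifford}. Let $1\leq e<N$. The cohomology of $\OO(2D)$ is computed by a map $\lambda:R^{n+1}\to R$ vanishing modulo $t$. By duality its transpose computes the cohomology of $K-2D$. Hence the entries of $\lambda$ generate the ideal $(t^e)$.

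Since $u^2\partial f$ is regular, $\partial f$ is a section of $\OO(2D)$. If $\partial f=t^{j-1}\psi$, then $\psi$ is a section of $\OO(2D)$ modulo $t^{N-j+1}$. For $j\leq N-e$ it follows that $\psi_0$ is annihilated by the nonzero coefficient of $t^e$ in $\lambda$. Thus $\dim\Phi_j\leq n$.
\end{proof}

So the indices with $b_j=0$ contribute at least $-e$ to the sum in \eqref{eq:count}. The next lemma recovers this loss from the first $e$ indices. It uses an elementary fact: if a finite $R_e$-module has a socle of dimension $\mu$, then each of its subquotients killed by $t$ has dimension at most $\mu$.

\begin{lemma}\label{lem:initial}
For $j\leq e$ one has $\dim\Phi_j\leq2h^0(D_0)+2c-3$. Equivalently,
\[
 s_j\geq\Cliff(D_0)+2-3c-b_j .
\]
\end{lemma}

\begin{proof}
Let $P\subset\Pic^d(C)$ be the inverse image of $W^0_{2c-2}(C)$ under the \'etale map $L\mapsto K-2L$. It is smooth of dimension $2c-2$ at the class of $D_0$. Let $Y_P\subset Y$ be its inverse image. The fiber of $Y\to\Pic^d(C)$ through $(D_0,f_0)$ is smooth of dimension $2h^0(D_0)-1$. So the tangent space of $Y_P$ at this point has dimension at most $2h^0(D_0)+2c-3$.

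Modulo $t^e$, the jet $(D,f)$ is an $R_e$-point $\gamma$ of $Y_P$. Since $Y_P$ is defined over $\CC$, each derivation gives an element of the module
\[
 T=\operatorname{Hom}_{R_e}(\gamma^*\Omega_{Y_P},R_e),
\]
whose socle is that tangent space. Taking the variation of $f$ is an $R_e$-linear map $T\to F(C)\otimes R_e$. Hence $\Phi_j$ embeds in a subquotient of $T$ killed by $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencils}]
The hypothesis forces $h^0(K-2D_0)\leq1$, since $K-2D_0$ has degree $2c-2$. By \eqref{eq:clifford},
\[
 s_j\geq2\ \text{ if }h_j\geq2,\qquad s_j\geq b_j-1\ \text{ if }h_j\leq1 .
\]
With Lemma \ref{lem:last}, this shows that all $s_j$ are nonnegative, apart from at most $e$ of them equal to $-1$.

Suppose $e\geq1$ and let $j\leq e$. If $b_j\geq3$, then $s_j\geq2$ by the above. If $b_j\leq2$, Lemma \ref{lem:initial} gives $s_j\geq4-b_j\geq2$. Hence $\sum s_j\geq2e-e>0$.

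Suppose $e=0$. Then all $s_j\geq0$. If the tangent space at $(D_0,f_0)$ has dimension $>n$, then $b_1\geq1$ by \eqref{eq:tangent}. In that case $s_1\geq1$, except possibly when $b_1=h_1=1$. But then $K-2\Gamma_1$ is effective of degree $2c$, and \eqref{eq:first} gives $s_1\geq\Cliff(C)-3c>0$.

Both conditions of Lemma \ref{lem:criterion} now follow from \eqref{eq:count}. Finally, $\Cliff(C)\leq(g-1)/2$ implies $2d-g-2>0$. So $W^1_d(C)$ is nonempty and connected \cite[Chapter V, \S1]{ACGH}. Being normal, it is integral.
\end{proof}

\section{Jets at a theta characteristic}

From now on $d=n=g-1$, so that $s_j=k_j-\dim\Phi_j$. If $b_j\geq1$, Clifford's theorem for a nonhyperelliptic curve gives $h_j\leq b_j$. Therefore
\begin{equation}\label{eq:signs}
 s_j\geq0,\quad\text{except that $s_j=-1$ is possible when $b_j=0$ and $j>N-e$.}
\end{equation}
One has $e\geq1$ exactly when $\OO(D_0)$ is a theta characteristic $\kappa$. In that case $2D\sim K$ modulo $t^e$. As doubling is \'etale, $\OO(D)\simeq\kappa$ modulo $t^e$. Since $\kappa$ is defined over $\CC$, every derivation satisfies
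\begin{equation}\label{eq:constant}
 [\partial D]\equiv0\bmod t^e\quad\text{in }H^1(C_F,\OO)\otimes R .
\end{equation}
This gives two further bounds.

\begin{lemma}\label{lem:shift}
If $j>e\geq1$, then $\dim\Phi_j\leq h^0(B_1)-1+h^0(K-B_{j-e})$.
\end{lemma}

\begin{proof}
Consider pairs $(\eta,\psi)$ with $\eta\in H^0(\OO_D(D))$ and $\psi\in F(C)\otimes R$. Write $\eta=v/u$ locally. Let $T$ be the $R$-module of pairs such that
\[
 u\psi+vf\text{ is regular},\qquad \psi\equiv0\bmod t^{j-1},\qquad[\eta]\equiv0\bmod t^e .
\]
By \eqref{eq:constant}, it contains $(\partial D,\partial f)$ whenever $\partial f\equiv0\bmod t^{j-1}$.

Let $Q$ be the image of $T$ under $(\eta,\psi)\mapsto\eta\bmod t^e$. Since $j-1\geq e$, the product $vf$ is regular modulo $t^e$. An element of the socle of $Q$ is thus $t^{e-1}$ times an element of the kernel of $H^0(\OO_{B_1}(B_1))\to H^1(\OO)$. This kernel has dimension $h^0(B_1)-1$.

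Now suppose that $(\eta,\psi)$ maps to zero in $Q$. Write $v=t^ew$, and let $\varphi$ be the coefficient of $t^{j-1}$ in $\psi$. Then
\[
 t^{j-e-1}u_0\varphi+wf
\]
is regular modulo $t^{j-e}$. Multiplying by elements of $I_{j-e}$ shows that $\varphi$ lies in $H^0(D_0+\Gamma_{j-e})\simeq H^0(K-B_{j-e})$. Modulo this space, $\Phi_j$ embeds in a subquotient of $Q$ killed by $t$.
\end{proof}

\begin{lemma}\label{lem:jump}
If $e\geq1$ and $1\leq j<N$, then
\[
 s_{j+1}\geq b_j+1-h^0(B_j)-h^0(B_j+B_{j+1}).
\]
\end{lemma}

\begin{proof}
Let $\partial f\equiv t^j\varphi\bmod t^{j+1}$. Then $f\partial u=\partial(uf)-u\partial f$ is regular modulo $t^j$, so $\partial u_0$ vanishes on $\Gamma_j$. By \eqref{eq:constant}, $\partial D_0$ lies in the kernel of $H^0(\OO_{B_j}(B_j))\to H^1(\OO)$. The condition $\partial D_0=0$ therefore cuts out a subspace of codimension at most $h^0(B_j)-1$ among these derivations.

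Assume this condition, and let $z$ be a uniformizer at a point of $D_0$. Since $\partial u_0/u_0$ is regular and the characteristic is zero, $\partial z/z$ is regular. Choose $a\in I_{j+1}$ with $a_0$ an equation of $\Gamma_{j+1}$. Then $\partial a=\lambda a+ta'$ with $\lambda$ and $a'$ regular. The identity
\[
 a\,\partial f+ta'f=\partial(af)-\lambda af
\]
shows that $t^{j-1}a_0\varphi+a'f$ is regular modulo $t^j$. Multiplying by elements of $I_j$ gives $\varphi\in H^0(\Gamma_j+\Gamma_{j+1})$. Hence
\[
 \dim\Phi_{j+1}\leq h^0(B_j)-1+h^0(K-B_j-B_{j+1}),
\]
and Riemann--Roch finishes the proof.
\end{proof}

\begin{proposition}\label{prop:jets}
The inequality $\dim\Scal\leq Nn$ holds in each of the following cases:
\begin{enumerate}
\item $\OO(D_0)$ is not a theta characteristic, or $k_1\geq2h^0(D_0)$;
\item $g\geq19$ and $C$ is trigonal;
\item $g\geq19$ and $C$ is neither trigonal nor bielliptic.
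\end{enumerate}
In case \textup{(iii)} it is strict if $\Scal$ lies over $\Sing Y$.
\end{proposition}

\begin{proof}
We estimate $\sum s_j$ and apply \eqref{eq:count}.

(i) If $e=0$, use \eqref{eq:signs}. If $k_1\geq2h^0(D_0)$, Lemma \ref{lem:initial} gives $s_j\geq1$ for $j\leq e$, which compensates for the negative terms.

(ii) The curve is not bielliptic, by the Castelnuovo--Severi inequality. We may assume $e\geq1$. By \eqref{eq:signs}, a residue class of indices modulo $e$ contains at most one negative term. It suffices to find a positive term in each class containing a negative one.

Let $j$ be the least index in such a class with $b_j\leq3$. By Lemma \ref{lem:castelnuovo}(iii), $\Cliff(D_0)\geq6$. If $j\leq e$, Lemma \ref{lem:initial} gives $s_j\geq2$. Otherwise put $i=j-e$, so that $b_i\geq4$. We are done if $s_i\geq1$.

If $s_i=0$, then $h_i=b_i$ by \eqref{eq:clifford}. Both $2\Gamma_i$ and $K-2\Gamma_i$ then have Clifford index $2$, and they have $k_i$ and $b_i$ sections, respectively. One of them has degree at most $g-1$. Lemma \ref{lem:castelnuovo}(ii) forces $k_i=3$, so $B_i=B_1$ has degree $g-4$. Since $\Gamma_1$ moves in a pencil, $h^0(B_1)\leq h^0(D_0)-1$. Lemma \ref{lem:shift} now gives
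\[
 \dim\Phi_j\leq2h^0(B_1)+2\leq2h^0(D_0).
\]
Thus $s_j\geq g-4-2h^0(D_0)=\Cliff(D_0)-5\geq1$.

(iii) Here $k_j\geq4$. Applying Lemma \ref{lem:castelnuovo}(ii) to $2\Gamma_j$ or $K-2\Gamma_j$ as above, we obtain
\begin{equation}\label{eq:slack}
 s_j\geq1\quad\text{whenever }b_j\geq3 .
\end{equation}

Suppose first that $e=0$. Then all $s_j\geq0$. If the tangent space at $(D_0,f_0)$ has dimension $>n$, then $b_1\geq1$ by \eqref{eq:tangent}, and we claim that $s_1\geq1$. By \eqref{eq:clifford} and \eqref{eq:slack}, only the cases $h_1=b_1\in\{1,2\}$ remain. In these cases $K-2\Gamma_1$ lies in $W^0_2(C)$ or $W^1_4(C)$, each of dimension at most $2$. Also $\Cliff(\Gamma_1)\geq4$ by Lemma \ref{lem:castelnuovo}(i). The claim follows from \eqref{eq:first}.

Suppose now that $e\geq1$. We show that $\sum s_j>0$. Since $\Cliff(D_0)\geq4$, Lemma \ref{lem:initial} and \eqref{eq:slack} give
\[
 s_j\geq\max\{1,\,3-b_j\}\qquad(j\leq e).
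\]
If $b_N\geq1$, there are no negative terms. If $b_e\leq1$, the first $e$ terms add up to at least $e+1$. Both cases are then finished by \eqref{eq:signs}.

In the remaining case there is an index $j\geq e$ with $b_j\geq2$ and $b_{j+1}\leq1$. By Lemma \ref{lem:castelnuovo}(ii), every effective divisor $B$ with $2\leq\deg B\leq g-1$ satisfies $h^0(B)\leq\frac12\deg B$. Lemma \ref{lem:jump} gives
\[
 s_{j+1}\geq b_j+1-\frac{b_j}2-\frac{b_j+1}2>0 .
\]
There are thus at least $e+1$ positive terms, and at most $e$ terms equal to $-1$.
\end{proof}

\section{The minimal exponent and the singular locus}

By Martens' theorem, $Z$ has pure dimension $g-4$ and $W^2_{g-1}(C)$ has codimension at least $2$ in $Z$. In particular $Z$ is Cohen--Macaulay. Away from $W^2_{g-1}(C)$ it is a local complete intersection. Its normal bundle there is $\mathcal Hom(\ker A,\operatorname{coker}A)$, with determinant $\OO(2\Theta)$. Hence $Z$ is Gorenstein, and
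\begin{equation}\label{eq:class}
 \omega_Z\simeq\OO_Z(2\Theta),\qquad[Z]=\theta^4/12,
\end{equation}
where $\theta=[\Theta]$ and the class is given by \cite[Chapter VII, \S4]{ACGH}.

Let $a:X=C^{(g-1)}\to\Theta$ be the Abel--Jacobi map. It is a small resolution, and $Ra_*\OO_X=\OO_\Theta$ by Kempf's theorem. Let $x$ be the class of the divisor $p+C^{(g-2)}$, for a point $p\in C$.

\begin{lemma}\label{lem:forms}
There is a distinguished triangle
\[
 \Omega^1_\Theta\longrightarrow Ra_*\Omega^1_X\longrightarrow\OO_Z[-1]\xrightarrow{\ +1\ }
\]
in which $x\in H^1(X,\Omega^1_X)$ maps to $1$.
\end{lemma}

\begin{proof}
The hypersurface $\Theta$ is smooth in codimension $2$, so $\Omega^1_\Theta$ is reflexive. It therefore equals $a_*\Omega^1_X$.

The higher direct images can be computed locally. Over $S$, the variety $X$ is the complete intersection $\{Av=0\}$ in $S\times\PP^{\ell-1}$, where $A$ is now square, and $x=c_1(\OO_X(1))$. By the conormal and Euler sequences, the cone of $a^*\Omega^1_J\to\Omega^1_X$ is the complex
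\[
 \OO_X(-1)^{\ell}\longrightarrow\OO_X(-1)^{\ell}\xrightarrow{\ v\ }\OO_X
\]
in degrees $-1,0,1$. Up to sign, $x$ corresponds to the section $1$ of the last term.

The Koszul resolution of $\OO_X(-1)$ has only two terms with cohomology on $\PP^{\ell-1}$, and it gives $Ra_*\OO_X(-1)\simeq\operatorname{coker}A$. Both $v$ and the adjugate of $A$ define maps $\operatorname{coker}A\to\OO_\Theta^{\ell}$. On $\Theta\setminus Z$ both are isomorphisms onto the line bundle $\ker A$. Since $\Theta$ is normal, they differ by a unit. So the direct image of the complex has first cohomology $\OO_\Theta/I_{\ell-1}(A)=\OO_Z$ and no higher cohomology. As $a^*\Omega^1_J$ has no higher direct images, $R^1a_*\Omega^1_X=\OO_Z\cdot x$ and $R^ia_*\Omega^1_X=0$ for $i\geq2$.
\end{proof}

\begin{proposition}\label{prop:equivalence}
For $L\in Z$ one has $\al_L(\Theta)\leq2$. Equality holds if and only if $Z$ is reduced and Du Bois near $L$.
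\end{proposition}

\begin{proof}
If a hypersurface has multiplicity at least $m\geq2$ along a subvariety of codimension $r$ in the ambient space, its minimal exponent is at most $r/m$, see \cite[Corollary 1.4]{SY}. This gives the inequality. By \cite{MOPW,JKSY}, one has $\al_L(\Theta)\geq2$ if and only if the maps $\Omega^p_\Theta\to\DB^p_\Theta$ to the Du Bois complexes are isomorphisms near $L$ for $p=0,1$. For $p=0$ this holds because $\Theta$ has rational singularities.

We compute $\DB^1_\Theta$ with mixed Hodge modules. The functor $\operatorname{gr}^F_{-p}\operatorname{DR}$ commutes with proper direct images and sends $\QQ^H_V$ to $\DB^p_V[-p]$, see \cite{Sa}. Write $W^j=W^j_{g-1}(C)$ and $\mathcal C_0=Ra_*\QQ^H_X$.

Suppose that $\mathcal C_0\to\mathcal C_j$ has been constructed, with $\mathcal C_j$ supported on $W^j$. By adjunction, $x^j$ induces a morphism
\[
 \QQ^H_{W^j}(-j)[-2j]\longrightarrow\mathcal C_j .
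\]
Let $\mathcal C_{j+1}$ be its cone. The fibers of $a$ are projective spaces with hyperplane class $x$. So the stalks of $\mathcal C_{j+1}$ consist of the cohomology of the fibers in degrees $>2j$, and $\mathcal C_{j+1}$ is supported on $W^{j+1}$.

The functor $\operatorname{gr}^F_{-1}\operatorname{DR}$ kills $\QQ^H_{W^j}(-j)$ for $j\geq2$. We obtain a triangle
\[
 \DB^1_\Theta\longrightarrow Ra_*\Omega^1_X\longrightarrow\DB^0_{Z_{\mathrm{red}}}[-1]\xrightarrow{\ +1\ }
\]
in which $x$ maps to a nonzero constant. Compare it with the triangle of Lemma \ref{lem:forms}. The induced map $\OO_Z\to\DB^0_{Z_{\mathrm{red}}}$ is determined by the image of $1$, so it is a nonzero multiple of the canonical map. It is an isomorphism exactly where $\Omega^1_\Theta\to\DB^1_\Theta$ is one.
\end{proof}

Combining this with Proposition \ref{prop:jets}(i) and Lemma \ref{lem:criterion} gives:

\begin{corollary}\label{cor:away}
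On a nonhyperelliptic curve of any genus $g\geq4$, one has $\al_L(\Theta)=2$ for every $L\in Z$ which is not a theta characteristic.
\end{corollary}

\begin{remark}\label{rem:small}
Proposition \ref{prop:equivalence} gives $\al(\Theta)<2$ in the following cases. If $g=4$ and the two trigonal pencils coincide, then $Z$ is a nonreduced point. If $g=5$ and $K=2g^1_3+2p$, then $Z$ consists of the curves $g^1_3+C$ and $K-g^1_3-C$, which are tangent at $g^1_3+p$. If $C$ is a smooth plane quintic, then $Z$ is a translate of $C-C$, and its resolution contracts a curve of genus $6$. This is impossible for a Gorenstein Du Bois surface, since such a surface is semi-log canonical \cite{Do}.
\end{remark}

\section{Bielliptic curves and the proof of Theorem \ref{thm:main}}

Inequality \eqref{eq:slack} fails on a bielliptic curve. In this case we push line bundles down to the base of the double cover, as is done over $\PP^1$ in \cite{BD2}. Translations of the elliptic base supply the one deformation that the Jacobian may miss.

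Let $\pi:C\to E$ be a double cover of an elliptic curve, with involution $\iota$. For $L\in J$, the bundle $V=\pi_*L$ has rank $2$ and degree $0$. Its Kuranishi space $\operatorname{Def}(V)$ is a smooth germ with tangent space $H^1(\End V)$. Write $\tau_y$ for translation by $y\in E$.

\begin{lemma}\label{lem:submersion}
If $h^0(L)\geq3$, the map
\[
 (J\times E,(L,0))\longrightarrow\operatorname{Def}(V),\qquad(M,y)\longmapsto\tau_y^*\pi_*M,
\]
is a submersion.
\end{lemma}

\begin{proof}
The trace pairing identifies $H^1(\End V)^\vee$ with $H^0(\End V)$. Let $\phi\neq0$ annihilate the image of $T_LJ=H^1(\pi_*\OO_C)$. Then $\phi$ is orthogonal to the subalgebra $\pi_*\OO_C\subset\End V$ under the trace form, so it is $\iota$-semilinear. It thus comes from a nonzero map $\iota^*L\to L$, which is an isomorphism for degree reasons.

After scaling, $\phi^2=1$. Since $\phi$ has trace zero, $V=V_+\oplus V_-$ is a sum of two eigen-line bundles. The Kodaira--Spencer class of the family of translates of $V$ is its Atiyah class. Its pairing with $\phi$ is a nonzero multiple of $\deg V_+-\deg V_-$. If this vanished, both summands would have degree $0$, giving $h^0(L)\leq2$. So $\phi$ does not annihilate the image of $T_0E$.
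\end{proof}

\begin{proposition}\label{prop:bielliptic}
If $C$ is bielliptic and $h^0(L)\geq3$, then $\al_L(\Theta)=2$.
\end{proposition}

\begin{proof}
The determinant of cohomology defines a divisor in $\operatorname{Def}(V)$, whose pullback under the map of Lemma \ref{lem:submersion} is $\Theta\times E$. Minimal exponents are preserved by smooth pullback. So $\al_L(\Theta)$ is the minimal exponent of this divisor at the origin.

Take a line bundle $\delta$ of large degree on $E$ and a general traceless map $V\to V\otimes\delta$. Its determinant has simple zeros. The spectral construction \cite[Proposition 3.6]{BNR} gives a smooth double cover $\pi':C'\to E$ of genus $g'=\deg\delta+1$ and a line bundle $L'$ with $\pi'_*L'\simeq V$. Then $\deg L'=g'-1$, and $C'$ is not hyperelliptic.

Apply Lemma \ref{lem:submersion} to $(C',L')$. The fiber over the origin has dimension $g'+1-h^1(\End V)\geq2$. It therefore contains a point $(L'',y)$ near $(L',0)$ such that $L''$ is not a theta characteristic. By Corollary \ref{cor:away},
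\[
 \al_L(\Theta_C)=\al_{L''}(\Theta_{C'})=2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that $Z$ is Gorenstein. By Proposition \ref{prop:equivalence}, parts (i) and (ii) are equivalent at each point. If $C$ is not bielliptic, (ii) follows from Proposition \ref{prop:jets} and Lemma \ref{lem:criterion}. If $C$ is bielliptic, it is not trigonal, so $k_1\geq4$. Proposition \ref{prop:jets}(i) then applies over $J\setminus W^2_{g-1}(C)$, and Proposition \ref{prop:bielliptic} treats the remaining points.

If $C$ is neither trigonal nor bielliptic, $Z$ has rational singularities by Proposition \ref{prop:jets}(iii) and Lemma \ref{lem:criterion}(ii).

Conversely, suppose that $Z$ has rational singularities. It is normal and connected, hence irreducible. Rational Gorenstein singularities are canonical, so $Z$ is of general type by \eqref{eq:class}. If $C$ were trigonal, $Z$ would equal $g^1_3+W^0_{g-4}(C)$. That variety has class $\theta^4/24$, contradicting \eqref{eq:class}. If $C$ were bielliptic, $Z$ would equal $\pi^*\Pic^2(E)+W^0_{g-5}(C)$. That variety is covered by elliptic curves, so it is not of general type.
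\end{proof}

\section{Global geometry of the singular locus}

\begin{proof}[Proof of Theorem \ref{thm:global}\textup{(i)}]
The variety $Z$ has canonical singularities and ample canonical bundle, so it is the canonical model of $\widetilde Z$. By \eqref{eq:class}, the volume is $(2\theta)^{g-4}\cdot\theta^4/12=2^{g-4}g!/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}\textup{(ii)}]
Let $q\leq g-3$. The conormal sequence of $\Theta$ and Kodaira vanishing on $J$ give
\[
 H^q(\Omega^1_\Theta\otimes P)\simeq H^q(\Omega^1_J\otimes P).
\]

If $P$ is nontrivial, this group vanishes. So does $H^q(\Omega^1_X\otimes a^*P)$. Indeed, by the K\"unneth formula on $C^{g-1}$, the corresponding unitary local system on $X$ has cohomology only in degree $g-1$.

If $P$ is trivial, Macdonald's description of $H^\bullet(X)$ in \cite{Ma} gives
\[
 H^q(\Omega^1_X)=H^q(\Omega^1_J)\oplus x\cdot H^{q-1}(\OO_J).
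\]

In both cases Lemma \ref{lem:forms} shows that $H^i(J,P)\to H^i(Z,P)$ is an isomorphism for $i\leq g-5$. Since $Z$ has rational singularities, it may be replaced by $\widetilde Z$. The case $i=0$ shows that $\Pic^0(J)\to\Pic^0(\widetilde Z)$ is injective, and the case $i=1$ shows that its differential is bijective. It is therefore an isomorphism, and $\widetilde Z\to J$ is the Albanese map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}\textup{(iii)}]
By (ii), a birational map induces an isomorphism $J\simeq J'$ carrying $Z$ onto $Z'$. Under this isomorphism $\theta^4=\theta'^4$, by \eqref{eq:class}. Diagonalize the positive Hermitian form $\theta'$ with respect to $\theta$, with eigenvalues $\lambda_1,\ldots,\lambda_g>0$. Any four of them with distinct indices have product $1$. Since $g>4$, all are equal to $1$. Thus the polarized Jacobians are isomorphic, and Torelli's theorem gives $C\simeq C'$.
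\end{proof}

\end{document}
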